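\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\res}{{\upharpoonright}}
\title{A diagonal proof that the $F_\sigma$ equivalence relations\\
have no Borel upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Wang's theorem that no Borel equivalence relation
lies above all $F_\sigma$ equivalence relations in the Borel reducibility
order. The subgroups of a Polish abelian group whose coset relations reduce to
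a given Borel relation all occur in one Borel list of subgroups. We
diagonalize against this list with an $F_\sigma$ sum of lines over the field
$\Q((t))$. The same argument gives counterexamples among the $F_\sigma$ real
linear subspaces of $\ell_p$, for every $1\leq p<\infty$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Borel reducibility orders classification problems by difficulty. When $E$
reduces to $F$, the classes of $F$ serve as complete invariants for $E$, and
these invariants are computed by a Borel map. The subject goes back to
Friedman and Stanley \cite{FS} and to Harrington, Kechris and Louveau
\cite{HKL}; see \cite{Gao} for an account. It is natural to ask whether
equivalence relations of low topological complexity are bounded in this order.

For the $K_\sigma$ relations they are. Rosendal
\cite[Proposition~19]{Rosendal} found a largest one, and asked whether it
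also bounds the $F_\sigma$ relations \cite[Problem~28]{Rosendal}. Wang
\cite{WangFirst} answered this by showing, with transfinite derivatives and
subspaces of $\ell_2$, that no $F_\sigma$ relation bounds all the others. In
a second paper he allowed the bound to be any Borel relation
\cite[Theorem~1.1]{WangBorel}. We reprove that result.

\begin{theorem}[Wang]\label{thm:main}
For every Borel equivalence relation $F$ on a Polish space, some $F_\sigma$
equivalence relation on a Polish space is not Borel reducible to $F$.
\end{theorem}

It follows that there is no universal $\Sigma^0_\alpha$ equivalence relation
for $\alpha\geq2$ and no universal $\Pi^0_\alpha$ equivalence relation for
$\alpha\geq3$. These consequences, and their bearing on a question of Kanovei
and Lyubetsky, are treated in \cite[Section~7]{WangBorel}.

The proof in \cite{WangBorel} attaches to each tree an operator on $\ell_1$
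and a subgroup of a two-step nilpotent Polish group. An analysis of symmetric
finite-rank tensors shows that the subgroup is $F_\sigma$ when the tree is
well-founded, and a category transfer lemma shows that a Borel bound would
make well-foundedness a Borel property. Our proof needs no tensors,
noncommutative groups or well-founded trees. From $F$ we obtain a Borel list
of subgroups $(U_x)_{x\in\Cantor}$ of an abelian group, and we build an
$F_\sigma$ subgroup that differs from $U_x$ along the branch $x$ of the
binary tree. The only algebraic input is that two distinct lines through the
origin span the plane.

Two ingredients come from Wang's papers. Lemma~\ref{lem:list} is a
streamlined form of the first step of \cite[Lemma~3.1]{WangBorel}, where
reductions are coded modulo meager sets and tested on generic translates.
Vectors supported on branches are used to generate an $F_\sigma$ subspace in
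\cite[Section~5]{WangFirst}, and Lemma~\ref{lem:sum} is a variant of that
construction. The new step is Lemma~\ref{lem:diagonal}, which is modeled on
the classical proof that there is no universal Borel set. No result of
\cite{WangFirst} or \cite{WangBorel} is assumed.

Section~\ref{sec:preliminaries} fixes notation and states the textbook facts
we use. Section~\ref{sec:list} produces the list of subgroups,
Section~\ref{sec:sum} forms sums along branches, and
Section~\ref{sec:diagonal} diagonalizes and proves Theorem~\ref{thm:main}.
Section~\ref{sec:linear}, which is not needed for the theorem, moves the
counterexamples into $\ell_p$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Borel sets and families}
Let $X$ and $Y$ be Polish spaces. We identify a set $R\subseteq X\times Y$
with the family of its sections $R_x=\{y:(x,y)\in R\}$, and call the family
$(R_x)$ \emph{Borel} or $F_\sigma$ when $R$ is. We use both directions of the
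Lusin--Souslin theorem.
\begin{itemize}
\item[(A)] If $R\subseteq X\times Y$ is Borel and each $R_x$ has at most one
point, then $\{x:R_x\neq\varnothing\}$ is Borel \cite[Theorem~15.1]{Kechris}.
\item[(B)] Every Borel set $B\subseteq X$ is the domain of a function
$\varphi:B\to\Baire$ whose graph is closed in $X\times\Baire$. Indeed, $B$ is
the image of a closed subset of $\Baire$ under a continuous injection
\cite[Theorem~13.7]{Kechris}, and $\varphi$ is the inverse map.
\end{itemize}

\subsection{Reductions and cosets}
A \emph{reduction} of an equivalence relation $E$ to an equivalence relation
$F$ is a map $f$ such that $u\,E\,v\Leftrightarrow f(u)\,F\,f(v)$ for all
$u,v$. For a subgroup $H$ of a Polish abelian group $G$, the \emph{coset
relation} $E_H$ on $G$ is given by $g\,E_H\,g'\Leftrightarrow g'-g\in H$. It
is $F_\sigma$ whenever $H$ is.

\subsection{Baire category}
We write $\forall^*y$ for ``for comeager many $y$''. A map is \emph{Baire
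measurable} if the preimage of each open set differs from an open set by a
meager set. Borel maps are Baire measurable. A product of two comeager sets
is comeager. We also need the Montgomery--Novikov theorem.
\begin{itemize}
\item[(C)] If $R\subseteq X\times Y$ is Borel, then
$\{x:\forall^*y\ (x,y)\in R\}$ is Borel \cite[Theorem~16.1]{Kechris}.
\end{itemize}

\subsection{Branches and Laurent series}
Let $S=2^{<\N}$ be the binary tree, $2^n$ its $n$th level, and
$[s]\subseteq\Cantor$ the clopen set of extensions of $s\in S$. If $W$ is a
Polish abelian group, so is $W^S$ with the product topology. For $w\in W$ and
$x\in\Cantor$, let $w\chi_x\in W^S$ take the value $w$ on the initial
segments of $x$ and the value $0$ elsewhere. The map $(x,w)\mapsto w\chi_x$
is continuous, and is additive in $w$.

Let $K=\Q((t))$ be the field of formal Laurent series over $\Q$. The distance
between distinct series is $2^{-m}$, where $m$ is the least exponent at which
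their coefficients differ. This makes $K$ a Polish space without isolated
points, on which the field operations are continuous. The map
$y\mapsto\sum_n y(n)t^n$ embeds $\Baire$ as a closed subset of $K$. Hence (B)
holds with $K$ in place of $\Baire$.

\section{A Borel list of subgroups}\label{sec:list}
A reduction of $E_H$ determines $H$, even if it is known only up to a meager
set. This gives the following lemma.

\begin{lemma}\label{lem:list}
Let $G$ be a Polish abelian group and $F$ a Borel equivalence relation. There
is a Borel family $(U_x)_{x\in\Cantor}$ of subgroups of $G$ which includes
every subgroup $H$ such that $E_H$ has a Baire measurable reduction to $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a relation on $\Cantor$: transport it by a Borel
injection, and make each point outside the range a singleton class. Fix a
base $(O_k)_{k\in\N}$ for $G$. Reading $x\in\Cantor$ as an element of
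$2^{\N\times\N}$, define $f_x:G\to\Cantor$ by
\[
 f_x(g)(n)=1\quad\Longleftrightarrow\quad
 \exists k\ \bigl(x(n,k)=1\text{ and }g\in O_k\bigr).
\]
The map $(x,g)\mapsto f_x(g)$ is Borel. Every Baire measurable
$f:G\to\Cantor$ agrees with some $f_x$ on a comeager set, because each set
$\{g:f(g)(n)=1\}$ is open modulo a meager set. Put
\[
 U_x=\{h\in G:\forall^*g\ \ f_x(g)\,F\,f_x(g+h)\}.
\]
This family is Borel by (C). Clearly $0\in U_x$. If $h,h'\in U_x$, then,
since translations preserve category, comeager many $g$ satisfy
\[
 f_x(g)\ F\ f_x(g+h)\ F\ f_x(g+h-h').
\]
So $h-h'\in U_x$, and $U_x$ is a subgroup.

Suppose $f$ reduces $E_H$ to $F$ and agrees with $f_x$ on a comeager set. Fix
$h\in G$. For comeager many $g$, both $g$ and $g+h$ lie in that set, and for
these $g$ we have $f_x(g)\,F\,f_x(g+h)$ exactly when $h\in H$. By the Baire
category theorem, $U_x=H$.
\end{proof}

\section{An $F_\sigma$ sum along branches}\label{sec:sum}
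Next we store continuum many subgroups of $W$ in a single subgroup of $W^S$.

\begin{lemma}\label{lem:sum}
Let $(L_x)_{x\in\Cantor}$ be an $F_\sigma$ family of subgroups of a Polish
abelian group $W$. Let $H\subseteq W^S$ be the group of finite sums of
elements $w\chi_x$ with $x\in\Cantor$ and $w\in L_x$. Then $H$ is $F_\sigma$,
and
\[
 L_x=\{w\in W:w\chi_x\in H\}\qquad\text{for every }x\in\Cantor.
\]
\end{lemma}

\begin{proof}
Given a sum $h\in H$, collect the terms on the same branch, and choose a
level $n$ at which the branches have separated. After adding zero terms,
exactly one branch $x_s$ passes through each $s\in2^n$, and its coefficient
is $h(s)$. Thus $h\in H$ if and only if, for some $n$ and some
$(x_s)\in\prod_{s\in2^n}[s]$,
\begin{equation}\label{eq:normal}
 h=\sum_{s\in2^n}h(s)\chi_{x_s}
 \qquad\text{and}\qquad
 h(s)\in L_{x_s}\ \text{ for all }s\in2^n.
\end{equation}
For fixed $n$, this is an $F_\sigma$ condition on the pair $((x_s),h)$.
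Projection along the compact space $\prod_s[s]$ takes closed sets to closed
sets. Hence $H$ is $F_\sigma$.

If $w\in L_x$, then $w\chi_x\in H$ by definition. Conversely, suppose
$w\neq0$ and $h=w\chi_x$ satisfies \eqref{eq:normal}. Let $s=x\res n$. Then
$h(x_s\res m)=h(s)=w\neq0$ for all $m\geq n$, so $x_s=x$ and $w\in L_x$.
\end{proof}

\section{Lines and the diagonal argument}\label{sec:diagonal}
It remains to diagonalize against a Borel family of subgroups by an
$F_\sigma$ family. We do this in the plane $K^2$.

\begin{lemma}\label{lem:diagonal}
For every Borel family $(A_x)_{x\in\Cantor}$ of subgroups of $K^2$, there is
an $F_\sigma$ family $(L_x)_{x\in\Cantor}$ of subgroups of $K^2$ such that
$L_x\neq A_x$ for all $x$.
\end{lemma}

\begin{proof}
Define $R\subseteq\Cantor\times K$ by
\[
 (x,y)\in R\quad\Longleftrightarrow\quad
 A_x\text{ is not comeager in }K^2
 \ \text{ and }\ \forall^*a\in K\ \ (a,ya)\in A_x.
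\]
This set is Borel by (C). Suppose $R_x$ contained distinct slopes $y,y'$. The
map
\begin{equation}\label{eq:span}
 (a,a')\longmapsto(a,ya)+(a',y'a')
\end{equation}
is a homeomorphism of $K^2$, and it would send a product of two comeager sets
into the group $A_x$. Then $A_x$ would be comeager, contrary to the
definition of $R$. So each $R_x$ has at most one point, and by (A) the set
\[
 B=\{x:R_x=\varnothing\}
\]
is Borel. By (B), there is a function $\varphi:B\to K$ whose graph $\Gamma$
is closed in $\Cantor\times K$. Put
\[
 L_x=\begin{cases}
 \{(a,\varphi(x)a):a\in K\}&\text{if }x\in B,\\
 \{(0,0)\}&\text{if }x\notin B.
 \end{cases}
\]
Then $(a,b)\in L_x$ if and only if either $a=b=0$, or $a\neq0$ and
$(x,b/a)\in\Gamma$. The first condition is closed, and the second is closed
relative to the open set $\{a\neq0\}$. Hence the family $(L_x)$ is
$F_\sigma$.

Suppose $L_x=A_x$. If $x\in B$, then $A_x$ is the line of slope $\varphi(x)$,
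which is nowhere dense in $K^2$. So $\varphi(x)\in R_x$, and $x\notin B$. If
$x\notin B$, then $A_x=\{(0,0)\}$. So $R_x=\varnothing$, and $x\in B$. Both
cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=K^2$. Apply Lemma~\ref{lem:list} to $G=W^S$ and $F$ to obtain $(U_x)$.
The sets
\[
 A_x=\{w\in W:w\chi_x\in U_x\}
\]
form a Borel family of subgroups of $W$. Take $(L_x)$ from
Lemma~\ref{lem:diagonal}, and let $H$ be the $F_\sigma$ subgroup given by
Lemma~\ref{lem:sum}. For every $x$,
\[
 \{w:w\chi_x\in H\}=L_x\neq A_x=\{w:w\chi_x\in U_x\},
\]
so $H\neq U_x$. Therefore the $F_\sigma$ equivalence relation $E_H$ has no
Baire measurable reduction to $F$, and in particular no Borel one.
\end{proof}

The real field would not do in place of $K$. A closed subset of
$\Cantor\times\mathbb R$ has $F_\sigma$ projection, whereas we need to reach
an arbitrary Borel set $B$.

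\section{Linear coset relations on $\ell_p$}\label{sec:linear}
To obtain real linear counterexamples, we replace multiplication by a slope
with a suitable operator. Fix $1\leq p<\infty$, and let $V$ be the real space
$\ell_p$. Give $\Baire$ the complete metric $d(y,y')=2^{-m}$, where $m$ is
least with $y(m)\neq y'(m)$.

\begin{lemma}\label{lem:operators}
There are operators $T_y$ on $V$, for $y\in\Baire$, with $\|T_y\|\leq2$ and
the following property. If $y\neq y'$, then $T_y-T_{y'}$ is invertible and
\begin{equation}\label{eq:lipschitz}
 \tfrac13\,d(y,y')\|a\|\leq\|T_ya-T_{y'}a\|\leq2\,d(y,y')\|a\|
 \qquad(a\in V).
\end{equation}
\end{lemma}

\begin{proof}
We use the anticommuting operators of Jordan and Wigner \cite{JW}. Order
$\N^{<\N}$ linearly, and index the unit vectors $e_u$ of $V$ by the finite
sets $u\subseteq\N^{<\N}$. For $r\in\N^{<\N}$, define an isometry $J_r$ by
\[
 J_re_u=(-1)^{|\{q\in u\,:\,q<r\}|}\,e_{u\triangle\{r\}}.
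\]
Then $J_r^2=I$, and $J_qJ_r=-J_rJ_q$ for $q\neq r$. Put
$T_y=\sum_{n\geq0}2^{-n}J_{y\res n}$. If $d(y,y')=\delta=2^{-m}$, then
\[
 Q=T_y-T_{y'}=\sum_{n>m}2^{-n}(J_{y\res n}-J_{y'\res n}),
\]
and all the indices in this sum are distinct. Hence $\|Q\|\leq2\delta$ and
$Q^2=2\sum_{n>m}4^{-n}I=\frac23\delta^2I$. So $Q$ is invertible, and
$\frac23\delta^2\|a\|=\|Q^2a\|\leq2\delta\|Qa\|$.
\end{proof}

The next statement contains \cite[Corollary~6.1]{WangBorel}, where $p=1$, and
\cite[Theorem~1.1]{WangFirst}, where $p=2$ and $F$ is $F_\sigma$.

\begin{corollary}\label{cor:linear}
For every Borel equivalence relation $F$, there is an $F_\sigma$ real linear
subspace $H$ of $\ell_p$ such that $E_H$ has no Baire measurable reduction to
$F$.
\end{corollary}

\begin{proof}
Let $W=V\oplus_pV$. We first check that Lemma~\ref{lem:diagonal} holds for
$W$, with each $L_x$ a real linear subspace. In its proof, let $a$ range over
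$V$ and $y$ over $\Baire$, and read $ya$ as $T_ya$. This depends continuously
on $(y,a)$, so $R$ is Borel. The map \eqref{eq:span} is a homeomorphism of
$W$ because $T_y-T_{y'}$ is invertible. The graph of each $T_y$ is nowhere
dense in $W$. The only other point to check is that
\[
 \{(x,a,b):a\neq0\text{ and }b=T_ya
   \text{ for some $y$ with }(x,y)\in\Gamma\}
\]
is closed relative to $\{a\neq0\}$. Suppose $(x_k,y_k)\in\Gamma$ and
$(x_k,a_k,T_{y_k}a_k)\to(x,a,b)$ with $a\neq0$. Since $\|T_{y_k}\|\leq2$, we
have $T_{y_k}a\to b$. By \eqref{eq:lipschitz}, the sequence $(y_k)$ is
Cauchy. Its limit $y$ satisfies $(x,y)\in\Gamma$ and $b=T_ya$, as required.

Now consider the Banach space
\[
 G=\Bigl\{g\in W^S:\ \|g\|^p=\sum_{s\in S}2^{-|s|}\|g(s)\|^p<\infty\Bigr\},
\]
which is linearly isometric to $\ell_p$. The map $(x,w)\mapsto w\chi_x$ is
continuous into $G$, and the inclusion of $G$ in $W^S$ is continuous. Apply
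Lemma~\ref{lem:list} to this $G$, and define $A_x$, $L_x$ and $H$ as in the
proof of Theorem~\ref{thm:main}. Then $H$ is a real linear subspace of $G$.
It is $F_\sigma$ in $W^S$, hence in $G$, and it differs from every $U_x$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{FS}
H.~Friedman and L.~Stanley,
\emph{A Borel reducibility theory for classes of countable structures},
J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{Gao}
S.~Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{HKL}
L.~A. Harrington, A.~S. Kechris and A.~Louveau,
\emph{A Glimm--Effros dichotomy for Borel equivalence relations},
J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem{JW}
P.~Jordan and E.~Wigner,
\emph{\"Uber das Paulische \"Aquivalenzverbot},
Z. Phys. \textbf{47} (1928), 631--651.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

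\bibitem{Rosendal}
C.~Rosendal,
\emph{Cofinal families of Borel equivalence relations and quasiorders},
J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem{WangFirst}
R.~Wang, \emph{There is no universal $F_\sigma$ equivalence relation},
arXiv:2610.31052, 2026.

\bibitem{WangBorel}
R.~Wang, \emph{No Borel upper bound for the $F_\sigma$ equivalence relations},
arXiv:2611.02531, 2026.
\end{thebibliography}
\end{document}
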